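\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\PP}{\mathbb P}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\Ib}{\mathrm{Ib}}

\title[Intersection homology of real algebraic sets]{Failure of the Thom--Milnor bound for intersection homology and real algebraic sets with doubly exponential intersection Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
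Let $X\subset\R^n$ be a compact algebraic set which is an oriented pseudomanifold and is given by equations of degree at most $d$. Its Betti numbers are bounded by $d^{O(n)}$. We prove that its intersection homology with middle perversity, over any field, obeys no singly exponential bound: the largest possible total dimension is $d^{2^{\Theta(n)}}$, already for $d=2$. As a consequence, the Smith--Thom inequality fails for intersection homology by a doubly exponential factor.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Petrovskii--Oleinik, Thom and Milnor \cite{PO,Thom,Milnor} bounds the topology of a real algebraic set in terms of its equations. In Milnor's form, if $X\subset\R^n$ is given by equations of degree at most $d$, then the sum of its Betti numbers is at most $d(2d-1)^{n-1}$. The essential feature of this bound is that it is {\bf singly exponential} in $n$.

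Bounds of this kind have been extended in several directions. Gabrielov and Vorobjov \cite{GV} obtained one for arbitrary semialgebraic sets. Basu \cite{Basu} obtained such bounds for direct images of semialgebraically constructible sheaves. Over algebraically closed fields there is a quantitative theory of all the usual operations on sheaves, due to Sawin, Forey, Fres\'an and Kowalski \cite{SFFK}.

For a singular space, the groups which satisfy Poincar\'e duality are the {\bf intersection homology groups} $\IH_i(X)$ of Goresky and MacPherson \cite{GM1,GM2}. They are topological invariants, so one may ask whether the Thom--Milnor bound, or any singly exponential bound, holds for them. For complex varieties the answer is positive (see Section \ref{Complex}). For real varieties the bounds of \cite{Basu} do not give an answer, since the intersection complex is built from a number of direct images and truncations which grows with the dimension. Triangulating $X$ gives the upper bound $d^{2^{O(n)}}$. We are not aware of a better upper bound in the literature, nor of an example exceeding $d^{O(n)}$.

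Let $\Ib(X)=\sum_i\dim\IH_i(X)$, for a middle perversity and a fixed field of coefficients. Let $\beta(n,d)$ be the maximum of $\Ib(X)$ over the compact algebraic sets $X\subset\R^n$ which are oriented pseudomanifolds and are given by equations of degree at most $d$. We answer the question in the negative. More precisely, we do the following.
\begin{itemize}
\item For all $k\ge1$ and $d\ge2$, construct such a set $X\subset\R^{19k+10}$, with equations of degree at most $\max\{7,d+2\}$ and with $\dim\IH_{5k}(X)\ge d^{2^k}$ (Theorem \ref{Main}).
\item Deduce that $\beta(n,d)=d^{2^{\Theta(n)}}$ for all $d\ge2$ (Corollary \ref{Growth}).
\item Show that the intersection homology of the real part of a projective variety can be doubly exponential while that of the complex variety is singly exponential (Corollary \ref{Smith}).
\end{itemize}

The doubling mechanism is the one used by Davenport and Heintz \cite{DH} for real quantifier elimination: a universal quantifier lets a single occurrence of a relation be used twice. The idea of imitating quantifiers by cohomological operations is found in \cite{BZ,Basu}. What has to be shown here is that the truncations in the intersection complex of one algebraic set of small degree can carry out all these quantifiers. The difficulty is that the degree of truncation changes from stratum to stratum, and we have no control over the strata. We get around it by working only with sheaves attached to full-dimensional submanifolds with boundary, which are truncated in the same way by every perversity.

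In Section \ref{Suspension} we show that a fibrewise suspension turns suitable truncations into direct summands. In Section \ref{Sets} we construct open subsets of tori which are obtained from one another by direct images and truncations. The main theorem is proved in Section \ref{Lower}, and Section \ref{Complex} contains the comparison with complex varieties.

Throughout, $\F$ is an arbitrary field. Complexes are objects of the bounded derived category of semialgebraically constructible sheaves of $\F$-vector spaces, and $\tau_{\le a}$, $\tau_{>a}$ are the ordinary truncations. We write $G\preceq E$ if $G$ is isomorphic to a direct summand of $E$. For a locally closed subset $A$, the constant sheaf on $A$ extended by zero is $\F_A$. Cohomology with support in a point $x$ is denoted by $H^i_x$. The unit sphere in $\R^{m+1}$ is $\Sp^m$. We identify $\T=\R/2\pi\Z$ with $\Sp^1$ and write $\|\theta\|$ for the distance from $\theta\in\T$ to $0$.

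\section{Intersection homology of fibrewise suspensions}\label{Suspension}

\subsection{Preliminaries}

By a {\bf pseudomanifold} we mean a compact semialgebraic set $X$ with a dense open semialgebraic subset which is an oriented smooth manifold of dimension $\dim X$ and whose complement has codimension at least $2$. Such a set has a semialgebraic Whitney stratification without strata of codimension one. The stratification can be chosen compatible with any finite family of semialgebraic subsets of codimension at least $2$.

A {\bf perversity} is a sequence of integers $p(2),p(3),\dots$ with $p(2)=0$ and $p(c)\le p(c+1)\le p(c)+1$. We call it a {\bf middle perversity} if
\begin{equation}\label{middle}
p(2a+2)=a\qquad\text{for all }a\ge0.
\end{equation}
Both the lower and the upper middle perversity satisfy \eqref{middle}. We fix a perversity $p$ and denote by $\IC_X$ the intersection complex, normalized to be $\F$ in degree $0$ on the open strata. We use the following facts from \cite{GM2} and \cite[Chapter V]{Borel}.
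\begin{itemize}
\item[(I1)] The complex $\IC_X$ does not depend on the stratification. If $i_S:S\to X$ is the inclusion of a stratum of codimension $c\ge2$, then
$$\mathcal H^q(i_S^*\IC_X)=0\ \text{ for }q>p(c),\qquad \mathcal H^q(i_S^!\IC_X)=0\ \text{ for }q\le p(c)+1.$$
\item[(I2)] The formation of $\IC$ commutes with restriction to open subsets. If $N$ is a manifold, then $\IC_{X\times N}$ is the pull-back of $\IC_X$. In particular, the direct image of $\IC_{X\times\Sp^m}$ on $X$ is $\IC_X\oplus\IC_X[-m]$.
\item[(I3)] We have $H^q(X;\IC_X)\cong\IH_{\dim X-q}(X)$.
\end{itemize}

We also use \cite[2.1.4]{BBD}. Let $M$ be a stratified space and let $\pi$ be any integer-valued function on its set of strata. Then the conditions
$$D^{\le\pi}:\ \mathcal H^q(i_S^*G)=0\text{ for }q>\pi(S),\qquad D^{>\pi}:\ \mathcal H^q(i_S^!G)=0\text{ for }q\le\pi(S)$$
define a $t$-structure. Thus every $G$ lies in a distinguished triangle $G'\to G\to G''\to$ with $G'\in D^{\le\pi}$ and $G''\in D^{>\pi}$. This triangle is unique up to a unique isomorphism, and $G'$, $G''$ are additive functors of $G$.

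\begin{definition}
A sheaf $\mathcal F$ on a manifold $M$ is {\bf of full depth} if $H^q_x(\mathcal F)=0$ for all $x\in M$ and all $q<\dim M$.
\end{definition}

Constant sheaves are of full depth, and so is an extension of two sheaves of full depth.

\begin{lemma}\label{Depth}
Let $C\subset M$ be a closed subset which is a topological manifold with boundary of dimension $\dim M$. Then $\F_C$ and $\F_{M\setminus C}$ are of full depth.
\end{lemma}

\begin{proof}
Away from $\partial C$ both sheaves are locally constant. If $x\in\partial C$, then $H^*_x(\F_C)=H^*(C,C\setminus\{x\})=0$. The exact sequence $0\to\F_{M\setminus C}\to\F_M\to\F_C\to0$ then gives $H^*_x(\F_{M\setminus C})=H^*_x(\F_M)$.
\end{proof}

\subsection{Construction of direct summands}

Let $M$ be a compact nonsingular real algebraic set of dimension $\mu$. Let $X\subset M\times\R^N$ be a pseudomanifold such that the projection $f:X\to M$ is surjective and
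$$c:=\dim X-\mu+1\ge2.$$
Put
\begin{equation}\label{Sigma}
\Sigma_MX:=\{(m,r\xi,r,t):\ (m,\xi)\in X,\ r^2+t^2=1\}\subset M\times\R^{N+2}.
\end{equation}
The part $r\ne0$ of this set is the product of $X$ with two open arcs. The part $r=0$ consists of two copies $M_\pm=\{t=\pm1\}$ of $M$, which have codimension $c$. So $\Sigma_MX$ is again a pseudomanifold. Topologically, it is the fibrewise suspension of $X\sqcup X$ over $M$. No local triviality of $f$ is assumed.

\begin{proposition}\label{Split}
Let $Y=\Sigma_MX$, let $g:Y\to M$ be the projection and let $a=p(c)$. Suppose that $G\preceq Rf_*\IC_X$ and that $\mathcal H^q(G)$ is of full depth for every $q>a$. Then
$$\tau_{\le a}G\preceq Rg_*\IC_Y\qquad\text{and}\qquad(\tau_{>a}G)[-1]\preceq Rg_*\IC_Y.$$
\end{proposition}

\begin{proof}
Cover $Y$ by the open sets $Y_+=\{t>-1\}$ and $Y_-=\{t<1\}$. Let $A_+$, $A_-$ and $E$ be the derived direct images on $M$ of the restrictions of $\IC_Y$ to $Y_+$, $Y_-$ and $Y_+\cap Y_-$. By (I2), $E=(Rf_*\IC_X)^{\oplus2}$, so $G\preceq E$.

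Let $i:M=M_+\to Y$ be the inclusion. We first check that the restriction $A_+\to i^*\IC_Y$ is an isomorphism. On $Y_+\cap Y_-$ the complex $\IC_Y$ is pulled back from $X$. Hence, by the Mayer--Vietoris sequence, for every open $O\subset M$ the cohomology of $\IC_Y$ on $g^{-1}(O)\cap\{t>t_0\}$ does not depend on $t_0\in[-1,1)$. Since $X$ is compact, these sets form a basis of neighborhoods of $i(x)$ when $O$ runs through the neighborhoods of $x$ and $t_0\to1$. So the restriction is an isomorphism on stalks.

The triangle of cohomology with supports in $M_+$ now reads
\begin{equation}\label{tri}
A_+\to E\to B\to,\qquad A_+=i^*\IC_Y,\qquad B=i^!\IC_Y[1].
\end{equation}
Choose a Whitney stratification of $Y$ without strata of codimension one, such that $M_+$ is a union of strata on which the cohomology sheaves of $G$ are locally constant. For a stratum $S\subset M$ of codimension $e$ in $M$, put $\pi(S)=p(c+e)$. Then
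\begin{equation}\label{range}
a\le\pi(S)\le a+e.
\end{equation}
By (I1), $A_+\in D^{\le\pi}$ and $B\in D^{>\pi}$. Thus \eqref{tri} is the truncation triangle of $E$ for the $t$-structure defined by $\pi$.

We claim that the truncation triangle of $G$ for this $t$-structure is the ordinary one,
$$\tau_{\le a}G\to G\to\tau_{>a}G\to.$$
The first inequality in \eqref{range} gives $\tau_{\le a}G\in D^{\le\pi}$. The cohomology sheaves of $\tau_{>a}G$ lie in degrees $>a$ and are of full depth. Therefore $H^q_x(\tau_{>a}G)=0$ for $q\le a+\mu$. If $x$ lies in a stratum $S$ of codimension $e$ in $M$, then $i_S^!\tau_{>a}G$ has locally constant cohomology sheaves, and so
$$\mathcal H^q(i_S^!\tau_{>a}G)_x\cong H_x^{q+\mu-e}(\tau_{>a}G)=0\qquad\text{for }q\le a+e.$$
The second inequality in \eqref{range} gives $\tau_{>a}G\in D^{>\pi}$, which proves the claim. Since truncation functors are additive, we get
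$$\tau_{\le a}G\preceq A_+,\qquad\tau_{>a}G\preceq B.$$

Finally, apply the same argument to $Y_-$, with the stratification reflected by $t\mapsto-t$. It shows that $A_-\to E$ is also the truncation morphism of $E$, so it is identified with the morphism $u:A_+\to E$ of \eqref{tri}. The Mayer--Vietoris triangle becomes
$$Rg_*\IC_Y\longrightarrow A_+\oplus A_+\xrightarrow{(u,-u)}E\longrightarrow.$$
An automorphism of $A_+\oplus A_+$ changes $(u,-u)$ into $(0,u)$. Hence $Rg_*\IC_Y\cong A_+\oplus B[-1]$, and the proposition follows.
\end{proof}

\section{A tower of open subsets of tori}\label{Sets}

\subsection{Construction of the sets}\label{Construction}

Fix $k\ge1$ and $d\ge2$. Put $N_j=d^{2^j}$, so that $N_0=d$ and $N_{j+1}=N_j^2$. We use variables with values in $\T$:
$$x_0,\dots,x_k,\qquad y_0,\dots,y_{k-1},\qquad z_1,\dots,z_k,\qquad s_1,\dots,s_k.$$
We also put $y_k=0$. For $0\le j\le k$, let $M_j$ be the torus with coordinates $x_k$ and $(x_{i-1},y_{i-1},s_i,z_i)$, $j<i\le k$. It has dimension $4(k-j)+1$. For $1\le j\le k$, let $M_j'=M_j\times\T$, with last coordinate $z_j$. We get projections
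$$M_{j-1}\xrightarrow{\ \rho_j\ }M_j'\xrightarrow{\ \sigma_j\ }M_j,$$
where $\rho_j$ forgets $(x_{j-1},y_{j-1},s_j)$ and $\sigma_j$ forgets $z_j$.

For $0<\eta<1$, define a function and a subset of $\T^3$ by
$$\varphi(\theta)=3-\cos\theta_1-\cos\theta_2-\cos\theta_3-\eta,\qquad D=\{\varphi\le0\}.$$
The set $D$ lies in the cube $(-\pi/2,\pi/2)^3$, on which $\varphi$ is convex. So $D$ is a compact convex body, symmetric about $0$, and $d\varphi\ne0$ on its boundary. Starting from a number $\delta_0>0$, define for $0\le j<k$
$$\varepsilon_j=\max_{\theta\in D}|\theta_2-N_j\theta_1|,\qquad\delta_j'=\delta_j-\varepsilon_j,\qquad\delta_{j+1}=(N_j+1)\delta_j'.$$
We first choose $\delta_0$ with $\delta_0\prod_{j<k}(N_j+1)<1$. Since each $\varepsilon_j$ tends to $0$ with $\eta$, we can then choose $\eta$ so that
\begin{equation}\label{small}
\varepsilon_j<\delta_j\quad(0\le j<k),\qquad0<\delta_j<1\quad(0\le j\le k).
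\end{equation}

For $1\le j\le k$, put
$$\theta_j^+=(x_{j-1}-x_j,\ y_{j-1}-z_j,\ s_j),\qquad\theta_j^-=(x_{j-1}-z_j,\ y_{j-1}-y_j,\ s_j-\pi),$$
and define
$$h_j=\varphi(\theta_j^+)\,\varphi(\theta_j^-),\qquad h_0=\cos(y_0-N_0x_0)-\cos\delta_0.$$
Because of the third coordinate, the conditions $\theta_j^+\in D$ and $\theta_j^-\in D$ exclude each other. So $h_j\le0$ if and only if one of them holds. In that case $(x_{j-1},y_{j-1})$ is close to $(x_j,z_j)$ or to $(z_j,y_j)$. This is a thickened form of the case distinction of \cite{DH}.

In $M_j$, $0\le j\le k$, consider the sets
$$K_j=\{h_i\le0\text{ for all }j<i\le k\},\qquad C_j=K_j\cap\{\|y_j-N_jx_j\|\ge\delta_j\},\qquad U_j=M_j\setminus C_j.$$
At the two ends of the tower we have
\begin{equation}\label{ends}
U_0=\bigcup_{i=0}^k\{h_i>0\},\qquad U_k=\{x_k\in\T:\ \|N_kx_k\|<\delta_k\}.
\end{equation}
Thus $U_0$ is described by polynomials of small degree, whereas $U_k$ is a union of $d^{2^k}$ disjoint open arcs. In $M_j'$, $1\le j\le k$, consider the sets
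\begin{align*}
C_j^+&=\sigma_j^{-1}(K_j)\cap\{\|z_j-N_{j-1}x_j\|\ge\delta_{j-1}'\},\\
C_j^-&=\sigma_j^{-1}(K_j)\cap\{\|y_j-N_{j-1}z_j\|\ge\delta_{j-1}'\},\\
V_j&=M_j'\setminus(C_j^+\cup C_j^-).
\end{align*}

\begin{lemma}\label{Corners}
\begin{itemize}
\item[(i)] The sets $C_j\subset M_j$ and $C_j^+\cap C_j^-\subset M_j'$ are topological manifolds with boundary of full dimension.
\item[(ii)] At any point of $M_0$, the differentials of those functions $h_0,\dots,h_k$ which vanish there are linearly independent.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a sign $e_i$ for each $i$ with $j<i\le k$. The triples $\theta_i^{e_i}$, together with the \emph{free variables} $x_k,z_{j+1},\dots,z_k$, form a system of coordinates on the torus $M_j$. Modulo the components of $\theta_i^{e_i}$, the pair $(x_{i-1},y_{i-1})$ equals $(x_i,z_i)$ or $(z_i,y_i)$. By descending induction, modulo the components of all the $\theta_i^{e_i}$, the function $x_j$ is one of the free variables, say $\xi$, and $y_j$ is either a different free variable or $0$.

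The set $K_j$ is the disjoint union, over all choices of signs, of the closed sets $\{\theta_i^{e_i}\in D\text{ for all }i\}$. The functions $\varphi(\theta_i^{e_i})$ depend on disjoint groups of coordinates and not on the free variables. The function $y_j-N_jx_j$ has nonzero derivative in $\xi$. On $M_j'$, the pair $(z_j-N_{j-1}x_j,\ y_j-N_{j-1}z_j)$ has Jacobian $N_{j-1}^2\ne0$ with respect to $(\xi,z_j)$. Thus both sets in (i) are locally given by weak inequalities with independent differentials. This proves (i).

For (ii), take $j=0$. Whenever $h_i$, $i\ge1$, vanishes at the given point, choose $e_i$ so that $\varphi(\theta_i^{e_i})=0$, and choose the other signs arbitrarily. For such $i$, the differential $dh_i$ is a positive multiple of $d\varphi(\theta_i^{e_i})$. If $h_0$ vanishes, then $dh_0$ is a nonzero multiple of $d(y_0-N_0x_0)$. We have just seen that these differentials are independent.
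\end{proof}

\subsection{Computation of the direct images}

The next two lemmas play the roles of a universal and of an existential quantifier.

\begin{lemma}\label{Forall}
We have $R^0\rho_{j*}\F_{U_{j-1}}\cong\F_{V_j}$, and $R^q\rho_{j*}\F_{U_{j-1}}$ is of full depth for every $q>0$.
\end{lemma}

\begin{proof}
Write $\rho,N,\delta,\varepsilon$ for $\rho_j,N_{j-1},\delta_{j-1},\varepsilon_{j-1}$. The set $C_{j-1}$ is the disjoint union of two closed sets $Q^+$ and $Q^-$, on which $\theta_j^+\in D$ and $\theta_j^-\in D$ respectively. Both lie over $\sigma_j^{-1}(K_j)$. Over a point of this set, the fibre of $Q^\pm$ is
$$\{\theta\in D:\ \|\omega^\pm+\theta_2-N\theta_1\|\ge\delta\},\qquad\omega^+=z_j-Nx_j,\quad\omega^-=y_j-Nz_j.$$
The linear form $\theta_2-N\theta_1$ maps $D$ onto $[-\varepsilon,\varepsilon]$. The values of this form which are excluded form disjoint open intervals of length $2\delta>2\varepsilon$. So the remaining values in $[-\varepsilon,\varepsilon]$ form a closed interval, which is empty exactly when $\|\omega^\pm\|<\delta-\varepsilon$. Hence $\rho(Q^\pm)=C_j^\pm$, and the nonempty fibres of $Q^\pm$ are compact and convex. By proper base change,
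$$R\rho_*\F_{C_{j-1}}\cong\F_{C_j^+}\oplus\F_{C_j^-}.$$
Apply $R\rho_*$ to $0\to\F_{U_{j-1}}\to\F_{M_{j-1}}\to\F_{C_{j-1}}\to0$. As $\rho$ is a trivial bundle with fibre $\T^3$, we obtain the exact sequence
$$0\to R^0\rho_*\F_{U_{j-1}}\to\F_{M_j'}\to\F_{C_j^+}\oplus\F_{C_j^-}\to R^1\rho_*\F_{U_{j-1}}\to\F_{M_j'}^{\oplus3}\to0,$$
and $R^q\rho_*\F_{U_{j-1}}$ is constant for $q\ge2$. The map $\F_{M_j'}\to\F_{C_j^+}\oplus\F_{C_j^-}$ is the pair of restrictions. Its kernel is $\F_{V_j}$. Its cokernel is $\F_{C_j^+\cap C_j^-}$, which is of full depth by Lemmas \ref{Depth} and \ref{Corners}. So $R^1\rho_*\F_{U_{j-1}}$ is an extension of sheaves of full depth.
\end{proof}

\begin{lemma}\label{Exists}
We have $R^1\sigma_{j*}\F_{V_j}\cong\F_{U_j}$, and this sheaf is of full depth. Moreover, $R^q\sigma_{j*}\F_{V_j}=0$ for $q>1$.
\end{lemma}

\begin{proof}
Write $N,\delta'$ for $N_{j-1},\delta_{j-1}'$. Over a point outside $K_j$, the fibre of $V_j$ is the whole circle. Over a point of $K_j$, let $\omega\in(-\pi,\pi]$ represent $y_j-N^2x_j=y_j-N_jx_j$. The fibre then consists of the points $z_j=Nx_j+u$ with
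$$|u|<\delta',\qquad\|\omega-Nu\|<\delta'.$$
These conditions imply $|\omega|<(N+1)\delta'=\delta_j<1$, and hence $|\omega-Nu|<2<\pi$. So the second one may be replaced by $|\omega-Nu|<\delta'$. The fibre is therefore an open arc if $|\omega|<\delta_j$, and it is empty otherwise.

Thus $\sigma_j:V_j\to U_j$ is a surjective submersion with connected, coherently oriented fibres of dimension one. The stalks of $R^q\sigma_{j*}\F_{V_j}$ are the cohomology groups with compact supports of the fibres. They vanish for $q>1$, and the trace map $R^1\sigma_{j*}\F_{V_j}\to\F_{U_j}$ is an isomorphism. The sheaf $\F_{U_j}$ is of full depth by Lemmas \ref{Depth} and \ref{Corners}.
\end{proof}

\section{The doubly exponential lower bound}\label{Lower}

\begin{theorem}\label{Main}
For all integers $k\ge1$ and $d\ge2$ there is a compact algebraic set $X\subset\R^{19k+10}$ with the following properties.
\begin{itemize}
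\item[(i)] It is given by $10k+8$ equations of degree at most $\max\{7,d+2\}$.
\item[(ii)] It is an oriented pseudomanifold of dimension $10k+3$.
\item[(iii)] For every field $\F$ and every middle perversity, $\dim_\F\IH_{5k}(X)\ge d^{2^k}$.
\end{itemize}
\end{theorem}

\begin{proof}
We keep the notation of Section \ref{Sets}. We first realize $\F_{U_0}$ in the direct image of the constant sheaf of a manifold. For $0\le i\le k$, consider the map from $M_0$ to $\Sp^1$ given by
$$(a_i,b_i)=\Big(\frac{1-h_i^2}{1+h_i^2},\ \frac{2h_i}{1+h_i^2}\Big).$$
The pair $(a_i,b_i)$ is the unique real solution of
\begin{equation}\label{eqab}
b_i=h_i(1+a_i),\qquad1-a_i=h_ib_i.
\end{equation}
The function $b_i$ has the sign of $h_i$, and $db_i=2\,dh_i$ where $h_i=0$. We use $b_i$ in place of $h_i$ so that all coordinates lie on unit spheres. Let
$$W\subset M_0\times(\Sp^1)^{k+1}\times\Sp^{k+1}$$
be given by \eqref{eqab} and by
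\begin{equation}\label{eqw}
w^2=\sum_{i=0}^kb_iv_i^2,\qquad(v_0,\dots,v_k,w)\in\Sp^{k+1}.
\end{equation}

\begin{lemma}\label{Start}
The set $W$ is a compact orientable manifold of dimension $\dim M_0+k$, and it projects onto $M_1'$. The derived direct image of $\F_W$ on $M_0$ has $\F_{U_0}[-k]$ as a direct summand.
\end{lemma}

\begin{proof}
We regard $W$ as the zero set of $\sum b_iv_i^2-w^2$ in $M_0\times\Sp^{k+1}$. Note that $v\ne0$ on $W$. The function is homogeneous in $(v,w)$, so at a critical point lying on $W$ we would have
$$w=0,\qquad b_iv_i=0\ \text{ for all }i,\qquad\sum v_i^2\,db_i=0.$$
This contradicts Lemma \ref{Corners}(ii). So $W$ is a regular level set in an orientable manifold.

Let $\Delta$ be the standard $k$-simplex and put
$$P=\Big\{(m,\lambda)\in M_0\times\Delta:\ \sum\lambda_ib_i(m)\ge0\Big\}.$$
The formula $\lambda_i=v_i^2/|v|^2$ defines a map $q:W\to P$. It is the quotient by the group $\Gamma$ of sign changes of $v_0,\dots,v_k,w$, and it has a continuous section $s$ given by $v_i\ge0$, $w\ge0$. Let $P^\circ\subset P$ be the open subset where all the $\lambda_i$ and $\sum\lambda_ib_i$ are positive. Extension by zero from the open set $s(P^\circ)$ gives a morphism $\F_{P^\circ}\to q_*\F_W$. In the other direction, send a section $u$ of $q_*\F_W$ to
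$$\sum_{\gamma\in\Gamma}\det(\gamma)\;u\circ\gamma\circ s.$$
This section of $\F_P$ vanishes on $P\setminus P^\circ$, where the terms cancel in pairs. So we get a morphism $q_*\F_W\to\F_{P^\circ}$, which is a left inverse of the first one. (This is the usual splitting for reflection groups, cf.\ \cite{Davis}.) Since $q$ is finite, $\F_{P^\circ}\preceq Rq_*\F_W$.

The set $P^\circ$ is open in the product of $M_0$ with the interior of $\Delta$. Its fibres over $M_0$ are convex, and by \eqref{ends} they are nonempty exactly over $U_0$. The trace map therefore identifies the derived direct image of $\F_{P^\circ}$ under the proper map $P\to M_0$ with $\F_{U_0}[-k]$.

Finally, the image of $W$ in $M_0$ contains $U_0$. This set meets every fibre of $\rho_1$, because $h_1>0$ when $s_1=\pi/2$.
\end{proof}

Now define pseudomanifolds $X_j$ over $M_j$ and $X_j'$ over $M_j'$ by
$$X_0=W\times\Sp^k\times\Sp^2,\qquad X_j'=(\Sigma_{M_j'}X_{j-1})\times\Sp^2,\qquad X_j=\Sigma_{M_j}X_j'\qquad(1\le j\le k).$$
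In each application of \eqref{Sigma}, the circles forgotten by $\rho_j$ or $\sigma_j$ are counted among the coordinates $\xi$. The projections involved are surjective, the first one by Lemma \ref{Start} and the others by construction. We put $X=X_k$. Since $\dim X_0=6k+3$ and $\dim X_j=\dim X_{j-1}+4$, assertion (ii) holds.

\begin{lemma}\label{Induction}
Let $n_j=k+2+4j$ and let $f_j:X_j\to M_j$ be the projection. Then, for every middle perversity,
$$\dim X_j-\dim M_j=2n_j-2\qquad\text{and}\qquad\F_{U_j}[-n_j]\preceq Rf_{j*}\IC_{X_j}.$$
\end{lemma}

\begin{proof}
The first assertion is the identity $(6k+3+4j)-(4(k-j)+1)=2n_j-2$. The second holds for $j=0$ by Lemma \ref{Start} and (I2), if we take the summand of degree $0$ for $\Sp^k$ and the summand of degree $2$ for $\Sp^2$. Assume that it holds for $j-1$, and put $a=n_{j-1}$.

The complex $G=R\rho_{j*}\F_{U_{j-1}}[-a]$ is a direct summand of the direct image of $\IC_{X_{j-1}}$ on $M_j'$. For the suspension over $M_j'$ we have
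$$c=(2a-2)+3+1=2a+2,\qquad p(c)=a.$$
By Lemma \ref{Forall}, Proposition \ref{Split} applies to $G$, and $\tau_{\le a}G=\F_{V_j}[-a]$. After multiplying by $\Sp^2$, we find that $\F_{V_j}[-a-2]$ is a direct summand of the direct image of $\IC_{X_j'}$ on $M_j'$.

Hence $G'=R\sigma_{j*}\F_{V_j}[-a-2]$ is a direct summand of the direct image of $\IC_{X_j'}$ on $M_j$. We have $\dim X_j'-\dim M_j'=2a+4$. So for the suspension over $M_j$,
$$c=(2a+4)+1+1=2a+6,\qquad p(c)=a+2.$$
By Lemma \ref{Exists}, Proposition \ref{Split} applies to $G'$, and it gives
$$\F_{U_j}[-a-4]=(\tau_{>a+2}G')[-1]\preceq Rf_{j*}\IC_{X_j}.$$
As $a+4=n_j$, the induction is complete.
\end{proof}

Take $j=k$ and pass to cohomology in degree $n_k+1=5k+3$. By (I3), the group $H^1_c(U_k;\F)$ is a direct summand of
$$H^{5k+3}(X;\IC_X)\cong\IH_{5k}(X).$$
By \eqref{ends} it has dimension $d^{2^k}$. This proves (iii).

It remains to write down the equations of $X$. Number the suspensions $1,\dots,2k$ in the order in which they are performed, and let $(r_l,t_l)$ be the circle used in the $l$-th one. Consider the manifold
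$$\widetilde X=X_0\times(\Sp^2)^k\times(\Sp^1)^{2k}.$$
It is cut out by the $2k+3$ equations \eqref{eqab} and \eqref{eqw} in a product of $8k+5$ unit spheres. We assign a \emph{level} to each of these spheres and to its coordinates:
\begin{itemize}
\item the circles $(a_i,b_i)$, the sphere $(v,w)$ and the factors $\Sp^k$, $\Sp^2$ of $X_0$ have level $1$;
\item the circles $x_{j-1},y_{j-1},s_j$ have level $2j-1$, and the circle $x_k$ has level $2k+1$;
\item the circle $z_j$ and the factor $\Sp^2$ introduced in $X_j'$ have level $2j$;
\item the circle $(r_l,t_l)$ has level $l+1$.
\end{itemize}
The total number of Cartesian coordinates is
$$2(4k+1)+2(k+1)+(k+2)+(k+1)+3(k+1)+4k=19k+10.$$
Put $R_l=r_lr_{l+1}\cdots r_{2k}$ and $R_{2k+1}=1$. By \eqref{Sigma}, $X$ is the image of $\widetilde X$ under the map which multiplies every coordinate of level $l$ by $R_l$. This map turns $r_l$ into $r_lR_{l+1}=R_l$. So $R_1,\dots,R_{2k}$ are among the coordinates on the target.

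Consider the following $10k+8$ equations on the target:
\begin{itemize}
\item[(E1)] for each sphere of level $l$, with coordinate vector $u$, the equation $|u|^2=R_l^2$;
\item[(E2)] the equations \eqref{eqab} and \eqref{eqw}, homogenized separately in the coordinates of each level $l$ by means of $R_l$.
\end{itemize}
They hold on $X$. Conversely, take a real solution. If no $R_l$ vanishes, then dividing the coordinates of level $l$ by $R_l$ gives a preimage in $\widetilde X$. Otherwise, let $l$ be the largest index with $R_l=0$. By (E1), $R_{l-1},\dots,R_1$ and all coordinates of level at most $l$ vanish. Dividing the coordinates of each level $l'>l$ by $R_{l'}$ gives points on the corresponding unit spheres, with $r_l=0$. Choose arbitrary points on the spheres of levels $2,\dots,l$. Since $W$ projects onto $M_1'$, we can choose the coordinates of level $1$ so as to obtain a point of $\widetilde X$. Its image is the given solution. Thus $X$ is the zero set of (E1) and (E2).

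The equations (E1) are quadratic, and \eqref{eqw} is a cubic in coordinates of level $1$. The function $h_0$ is a polynomial of degree $d+1$ in coordinates of level $1$, so \eqref{eqab} with $i=0$ gives equations of degree $d+2$. For $i\ge1$, the function $h_i$ has degree at most $2$ in each of the levels $2i-1$, $2i$, $2i+1$ and involves no other level. So \eqref{eqab} gives equations of degree at most $7$. This proves (i), and the theorem.
\end{proof}

\begin{corollary}\label{Growth}
There are absolute constants $c_1,c_2,n_0>0$ such that, for every field and every middle perversity,
$$d^{2^{c_1n}}\le\beta(n,d)\le d^{2^{c_2n}}\qquad\text{for all }n\ge n_0\text{ and }d\ge2.$$
\end{corollary}

\begin{proof}
For $d\ge7$ and $n\ge29$, Theorem \ref{Main} gives
$$\beta(n,d)\ge(d-2)^{2^{\lfloor(n-10)/19\rfloor}},$$
and $d-2\ge\sqrt d$. For $2\le d\le6$, take the set $X$ of Theorem \ref{Main} with parameter $2$. Its equations contain altogether $O(k)$ monomials, each of degree at most $7$. Introduce a new variable for each partial product in each monomial. This replaces $X$ by the graph of a polynomial map on $X$, which is given by quadratic equations in $O(k)$ variables. It has $\Ib\ge2^{2^k}\ge d^{2^{k-2}}$, and the lower bound follows.

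For the upper bound, a compact set given by equations of degree at most $d$ is the zero set of one polynomial of degree at most $2d$. So it has a triangulation with $d^{2^{O(n)}}$ simplices \cite[Theorem 5.43]{BPR}. The first barycentric subdivision obeys a bound of the same form, and intersection homology is the homology of a subcomplex of its simplicial chain complex \cite{GM3}.
\end{proof}

\begin{remark}
The same growth occurs for every perversity with $p(c)=\gamma c+O(1)$, $0<\gamma<1$, with constants depending on $p$. Suppose that a suspension in the proof has codimension $c$ and has to truncate in degree $a$. Before performing it, multiply by $\Sp^\mu\times\Sp^\nu$ and follow the summand shifted by $\mu$. The required equality becomes $p(c+\mu+\nu)=a+\mu$. It has a solution with $\mu,\nu\ge1$, because both $p(c)$ and $c-p(c)$ tend to infinity. One can take $\mu,\nu=O(k)$ for the first suspension and $\mu,\nu=O(1)$ for each of the others, so the number of variables is still $O(k)$.
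\end{remark}

\section{Comparison with complex varieties}\label{Complex}

Nothing similar happens over $\C$. We do not claim the next proposition as new. Its proof is the standard argument with generic linear sections, of the kind used in \cite{SFFK}, and we include it to have an explicit bound over any field $\F$.

\begin{proposition}\label{ComplexBound}
Let $Z$ be a complex projective variety of pure dimension $m$ and degree $e$. Then
$$\Ib(Z)\le(m+1)(m+2)\,e(2e-1)^{2m+1}.$$
\end{proposition}

\begin{proof}
A generic linear projection maps $Z$ finitely and birationally onto a hypersurface of degree $e$ in $\PP^{m+1}$, and such a map preserves intersection homology. So we may assume that $Z$ is this hypersurface. Then $\F_Z[m]$ is a perverse sheaf on $\PP^{m+1}$, and $\IC_Z[m]$ is a subquotient of it \cite{BBD}.

Fix a complex algebraic Whitney stratification of $Z$, and let $P$ be a perverse sheaf supported on $Z$ and constructible with respect to it. For $0\le j\le m$, let $L$ be a generic linear subspace of codimension $j$ and let $H,H'$ be generic hyperplanes in $L$. Denote by $b_j(P)$, $u_j(P)$ and $\gamma_j(P)$ the total dimensions of
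$$H^*(L;P),\qquad H^*(L\setminus H;P),\qquad H^*(L\setminus H,H'\setminus H;P).$$
Put $b_{m+1}=u_{m+1}=0$. By Artin's vanishing theorem and transversality, the third group is concentrated in degree $-j$ \cite[Lemma 3.3]{Beilinson}. It is therefore an exact functor of $P$, and $\gamma_j(\IC_Z[m])\le\gamma_j(\F_Z[m])$.

The exact sequence of the pair gives $u_j\le\gamma_j+u_{j+1}$. The Gysin sequence of the transversal hyperplane $H$ gives $b_j\le u_j+b_{j+1}$. Hence
$$\Ib(Z)=b_0(\IC_Z[m])\le\sum_{j=0}^m(j+1)\,\gamma_j(\F_Z[m]).$$
Finally, $\gamma_j(\F_Z[m])$ is at most the sum of the total Betti numbers of two real algebraic subsets of $\R^{2m+2}$ given by equations of degree at most $e$. By Milnor's bound \cite{Milnor} it is at most $2e(2e-1)^{2m+1}$.
\end{proof}

The Smith--Thom inequality \cite{Thom} says that, with coefficients in $\Z/2$, the total Betti number of the real part of a projective variety defined over $\R$ is at most that of the complex variety. For intersection homology it fails even if a singly exponential factor is allowed.

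\begin{corollary}\label{Smith}
For every $k\ge1$ there is a projective variety $Z\subset\PP^{19k+10}$ of pure dimension, defined over $\R$, such that $Z(\R)$ is a pseudomanifold which is Zariski dense in $Z$ and, over every field,
$$\Ib(Z(\R))\ge2^{2^k},\qquad\Ib(Z(\C))\le2^{O(k^2)}.$$
\end{corollary}

\begin{proof}
Let $X$ be the set of Theorem \ref{Main} with $d=2$, and let $Z$ be its Zariski closure in complex projective space. The homogenized equations (E1) have no real solution at infinity, so $Z(\R)=X$. The set $X\cap\{R_1\ne0\}$ is dense in $X$. Near each of its points, the complex zero set of (E1) and (E2) is smooth of dimension $10k+3$, by the proof of Lemma \ref{Start}. So the affine part of $Z$ is a union of irreducible components of this zero set, all of that dimension. By B\'ezout's inequality, $\deg Z\le7^{19k+10}$. Now apply Proposition \ref{ComplexBound}.
\end{proof}

\begin{thebibliography}{99}

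\bibitem{Basu}
S. Basu, {\em A complexity theory of constructible functions and sheaves,} Found. Comput. Math. 15 (2015), 199--279.

\bibitem{BPR}
S. Basu, R. Pollack, M.-F. Roy, {\em Algorithms in Real Algebraic Geometry,} second edition, Springer, Berlin, 2006.

\bibitem{BZ}
S. Basu, T. Zell, {\em Polynomial hierarchy, Betti numbers, and a real analogue of Toda's theorem,} Found. Comput. Math. 10 (2010), 429--454.

\bibitem{Beilinson}
A. A. Beilinson, {\em On the derived category of perverse sheaves,} $K$-theory, arithmetic and geometry, Lecture Notes in Math. 1289, Springer, Berlin, 1987, 27--41.

\bibitem{BBD}
A. A. Beilinson, J. Bernstein, P. Deligne, {\em Faisceaux pervers,} Ast\'erisque 100 (1982).

\bibitem{Borel}
A. Borel et al., {\em Intersection Cohomology,} Progr. Math. 50, Birkh\"auser, Boston, 1984.

\bibitem{DH}
J. H. Davenport, J. Heintz, {\em Real quantifier elimination is doubly exponential,} J. Symbolic Comput. 5 (1988), 29--35.

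\bibitem{Davis}
M. W. Davis, {\em The homology of a space on which a reflection group acts,} Duke Math. J. 55 (1987), 97--104.

\bibitem{GV}
A. Gabrielov, N. Vorobjov, {\em Betti numbers of semialgebraic sets defined by quantifier-free formulae,} Discrete Comput. Geom. 33 (2005), 395--401.

\bibitem{GM1}
M. Goresky, R. MacPherson, {\em Intersection homology theory,} Topology 19 (1980), 135--162.

\bibitem{GM2}
M. Goresky, R. MacPherson, {\em Intersection homology II,} Invent. Math. 72 (1983), 77--129.

\bibitem{GM3}
M. Goresky, R. MacPherson, {\em Simplicial intersection homology,} appendix to R. MacPherson, K. Vilonen, {\em Elementary construction of perverse sheaves,} Invent. Math. 84 (1986), 403--435.

\bibitem{Milnor}
J. Milnor, {\em On the Betti numbers of real varieties,} Proc. Amer. Math. Soc. 15 (1964), 275--280.

\bibitem{PO}
I. G. Petrovskii, O. A. Oleinik, {\em On the topology of real algebraic surfaces,} Izv. Akad. Nauk SSSR Ser. Mat. 13 (1949), 389--402.

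\bibitem{SFFK}
W. Sawin, A. Forey, J. Fres\'an, E. Kowalski, {\em Quantitative sheaf theory,} J. Amer. Math. Soc. 36 (2023), 653--726.

\bibitem{Thom}
R. Thom, {\em Sur l'homologie des vari\'et\'es alg\'ebriques r\'eelles,} Differential and Combinatorial Topology, Princeton University Press, Princeton, 1965, 255--265.

\end{thebibliography}
\end{document}
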